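\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterlemma}{Lemma}
\renewcommand{\theletterlemma}{\Alph{letterlemma}}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\Ho}{H_{\omega}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Hilbert-type operator from $H^p$ to $H^q$]{Hilbert-type operator induced by an arbitrary radial weight between Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Ho$ be the Hilbert-type operator built from the Bergman kernels of a radial weight $\om$. Merch\'an, Pel\'aez and de la Rosa determined when it is bounded on $H^p$, $1\le p<\infty$. We characterize the boundedness of $\Ho:H^p\to H^q$ for $0<p\le\infty$, $1<q<\infty$ and every radial weight, and we find the norm up to constants independent of $\om$. If $q<p$, doubling is no longer necessary, and the answer may change when $H^q$ is replaced by a closely related space.

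For $q\le1$ we settle the case $p\le q$, which includes boundedness on $H^p$ for $0<p<1$, and the case of doubling weights. For the other weights we compute the critical value of $q$, and we show that a new obstruction can occur at that value.
\end{abstract}

\maketitle

\section{Introduction}

For a function $f(z)=\sum_{n\ge0}\widehat f(n)z^n$ analytic in the unit disc $\D$, let $M_p(t,f)$ be its $L^p$-mean over $|z|=t$. The Hardy space $H^p$, $0<p\le\infty$, has the quasi-norm $\sup_tM_p(t,f)$. For $0<p<\infty$, the spaces $D^p_{p-1}$, $HL(p)$ and $H(\infty,p)$ are defined by
\begin{gather*}
\|f\|^p_{D^p_{p-1}}=|f(0)|^p+\int_\D|f'(z)|^p(1-|z|)^{p-1}dA(z),\\
\|f\|^p_{HL(p)}=\sum_{n\ge0}|\widehat f(n)|^p(n+1)^{p-2},\qquad
\|f\|^p_{H(\infty,p)}=\int_0^1M_\infty^p(t,f)\,dt,
\end{gather*}
where $dA$ is normalized area measure. A radial weight is a nonnegative $\om\in L^1_{[0,1)}$ with $\omg(t)=\int_t^1\om(s)\,ds>0$ for all $t<1$. Its moments are $\om_x=\int_0^1t^x\om(t)\,dt$. It is doubling, $\om\in\DD$, if $\omg(t)\le C\omg(\frac{1+t}2)$.

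The Hilbert matrix acts on analytic functions by $H(f)(z)=\int_0^1\frac{f(t)}{1-tz}\,dt$, and it is bounded on $H^p$ precisely for $1<p<\infty$ \cite{DiS}. Pel\'aez and de la Rosa \cite{PR} used the Bergman kernels $B^\om_t(\zeta)=\sum_n(t\zeta)^n/(2\om_{2n+1})$ to define
$$
\Ho(f)(z)=\int_0^1f(t)\left(\frac1z\int_0^zB^\om_t(\zeta)\,d\zeta\right)\om(t)\,dt,
$$
which is $H$ when $\om=1$. Replacing $f(t)$ by $|f(t)|$ gives the sublinear operator $\widetilde{\Ho}$. Merch\'an, Pel\'aez and de la Rosa \cite[Theorems~1, 2 and Section~6]{MPR} proved that, for $1\le p<\infty$, either operator is bounded between any two of the four spaces of exponent $p$ if and only if
\begin{equation}\label{eq:diag}
\om\in\DD\quad\text{and}\quad\sup_{0<t<1}\frac{\omg(t)^p}{1-t}\int_0^t\frac{ds}{\omg(s)^p}<\infty .
\end{equation}
Their constants depend on $\om$. As far as we know, exponents $p<1$ and pairs of distinct exponents have not been treated for $\Ho$. Blasco and Pennanen \cite{BP} have solved the $H^p\to H^q$ problem for Ces\`aro-type operators induced by $B^\om$, assuming that $\om$ is doubling. We study $\Ho:H^p\to H^q$ with no assumption on the weight.

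The statements require some notation. Throughout, $T\in\{\Ho,\widetilde{\Ho}\}$, $0<q<\infty$ and
$$Y_q\in\{H(\infty,q),HL(q),H^q,D^q_{q-1}\}.$$
We call $Y_q$ \emph{admissible} if $q>1$, or if $Y_q$ is $H(\infty,q)$ or $HL(q)$. The domain $X_p$ is any of the four spaces of exponent $p$, except $HL(p)$ when $p<1$, and $X_\infty=H^\infty$. Boundedness of $T$ includes absolute convergence of the integral. We put $p'=p/(p-1)$ if $1<p<\infty$ and $p'=\infty$ if $p\le1$. When $q\le p$, we define $r\in(0,\infty]$ by $\frac1r=\frac1q-\frac1p$. For real $x\ge1$ and integers $j\ge0$, let
$$
m(x)=\om_{x-1},\qquad D(x)=\frac{m(x)}{m(2x)},\qquad w_j=m(2^j),\qquad I(j)=\N\cap[2^j,2^{j+1}),
$$
and let $\Delta_jF(z)=\sum_{x\in I(j)}\widehat F(x-1)z^{x-1}$.

Two quantities govern the norm of $T$. With
$$
v_j=2^{-j}w_j^{-q},\qquad V_j=\sum_{i\le j}v_i,\qquad U_j=\big\|\{2^{i/p}w_i\}_{i\ge j}\big\|_{\ell^{p'}},
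$$
the first one is
$$
A_{p,p}(\om)=\sup_jV_j^{1/p}U_j,\qquad A_{p,q}(\om)=\Big(\sum_jv_jV_j^{r/p}U_j^r\Big)^{1/r}\quad(q<p<\infty).
$$
The second one involves only the doubling ratio $D$. Set $\la_0=1$, $\la_j=1+\log D(2^{j-1})$ for $j\ge1$, $\ka_j=2^j/\la_j$, and
$$
g(z)=\Ho(1)(z)=\sum_{x=1}^\infty\frac{D(x)}{2x}z^{x-1},\qquad
B_p(\om,Y_q)=\sup_{c\ge0,\ \|c\|_{\ell^p}\le1}\Big\|\sum_jc_j\ka_j^{1/p}\Delta_jg\Big\|_{Y_q}.
$$

\begin{theorem}\label{th:main}
Let $\om$ be a radial weight, $0<q\le p\le\infty$, $q<\infty$, and let $Y_q$ be admissible. Then
\begin{align*}
\|T\|_{X_p\to Y_q}&\asymp A_{p,q}(\om)+B_p(\om,Y_q)+\|g\|_{Y_q},\qquad p<\infty,\\
\|T\|_{H^\infty\to Y_q}&\asymp\|g\|_{Y_q}.
\end{align*}
If $Y_q\ne H^q$ or $q=2$, then also
\begin{equation}\label{eq:Bblocks}
B_p(\om,Y_q)\asymp\big\|\{\ka_j^{1/p}\|\Delta_jg\|_{Y_q}\}_j\big\|_{\ell^r}.
\end{equation}
All the constants depend only on $p$ and $q$.
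\end{theorem}

Thus, for $1<q<\infty$, the single function $\Ho(1)$ decides whether $\Ho:H^\infty\to H^q$ is bounded. The theorem also sharpens \cite{MPR} when $p=q$. For instance, with absolute constants,
$$
\|\Ho\|^2_{H^2\to H^2}\asymp A_{2,2}(\om)^2+\sup_j\frac1{2^j\la_j}\sum_{x\in I(j)}D(x)^2+\sum_{x\ge1}\frac{D(x)^2}{x^2}.
$$

The kernel estimates used in \cite{PR,MPR} require doubling, so we argue differently. The coefficients of $\Ho(f)$ are those of $g$ multiplied by averages of $f$. The log-convexity of the moments shows that, on the relevant part of $I(j)$, these averages are controlled by the size of $f$ at distance about $1/\ka_j$ from the boundary, rather than $2^{-j}$. We also control their variation, which allows us to apply the Marcinkiewicz multiplier theorem.

The next two results hold for all $Y_q$, admissible or not.

\begin{theorem}\label{th:doubling}
Let $\om$ be a radial weight and $0<p,q<\infty$.
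\begin{itemize}
\item[(i)] If $p<q$, then $T:X_p\to Y_q$ is unbounded. So is $T:HL(p)\to Y_p$ if $p<1$.
\item[(ii)] $T:X_p\to Y_p$ is bounded if and only if \eqref{eq:diag} holds.
\item[(iii)] If $q<p$ and $\om\in\DD$, then $T:X_p\to Y_q$ is bounded if and only if $A_{p,q}(\om)<\infty$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:critical}
Let $\om$ be a radial weight and $0<p\le\infty$. Put $\Gamma_\infty=D$,
$$
\Gamma_p(x)=\frac{\big\|\{2^{i/p}m(x+2^i-1)\}_{i\ge0}\big\|_{\ell^{p'}}}{m(2x)}\quad(p<\infty),\qquad
\sigma_p(\om)=\limsup_{\N\ni x\to\infty}\frac{\log\Gamma_p(x)}{\log x}.
$$
Then $T:X_p\to Y_q$ is bounded if $1/q>\sigma_p(\om)$, and unbounded if $1/q<\sigma_p(\om)$.
\end{theorem}

In view of \cite{MPR} and these two theorems, one might expect a single criterion for all four target spaces. There is none.

\begin{theorem}\label{th:examples}
Let $0<q<p<\infty$.
\begin{itemize}
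\item[(i)] If $q>1$ and $q\ne2$, the four classes $\{\om:\ \Ho:H^p\to Y_q\text{ is bounded}\}$ are pairwise distinct.
\item[(ii)] If $q\le1$, there is a radial weight with $A_{p,q}(\om)<\infty$ and $D(x)=O(\log x)$ such that $\Ho:H^p\to H^q$ is unbounded.
\end{itemize}
\end{theorem}

The right-hand side of \eqref{eq:Bblocks} has the same size for $H^q$ and $D^q_{q-1}$. Hence, by (i), it cannot replace $B_p(\om,H^q)$ in general. A similar failure of block conditions is known for the generalized Hilbert operators of \cite{GGPS}; see \cite{GT,NPW}, and \cite{Ma} for a vector-valued criterion. For the weight in (ii), $T$ is bounded into the admissible spaces by \eqref{eq:mild} below, so admissibility marks a real change of behaviour.

We leave one case undecided: the endpoint $1/q=\sigma_p(\om)$ when, simultaneously, $q\le1$, $q<p$, $\om\notin\DD$ and $Y_q\in\{H^q,D^q_{q-1}\}$.

As usual, $a\lesssim b$ means $a\le Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. In Sections~\ref{sec:pre} and~\ref{sec:main} the constants do not depend on $\om$, except in Lemma~\ref{le:known}(iv). Afterwards they may.

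Section~\ref{sec:pre} collects the tools, and Section~\ref{sec:main} contains the proof of Theorem~\ref{th:main}. Theorems~\ref{th:doubling} and~\ref{th:critical} are obtained in Section~\ref{sec:all}. The weights of Theorem~\ref{th:examples} are constructed in Section~\ref{sec:ex}.

\section{Preliminary results}\label{sec:pre}

For a sequence $b=\{b(x)\}_{x\in\N}$ and a finite interval of integers $J$, write
$$
[b](z)=\sum_{x\ge1}\frac{b(x)}{2x}z^{x-1},\qquad |b|_J=\max_J|b|+\sum_{x,x+1\in J}|b(x+1)-b(x)|.
$$
The norm $|\cdot|_J$ is submultiplicative, and $|b\chi_J|_I\le3|b|_J$ if $J\subset I$. When $\int_0^1|h|\om<\infty$, put
$$
E_xh=\frac1{m(x)}\int_0^1h(t)t^{x-1}\om(t)\,dt,\qquad Q_h(x)=D(x)E_xh,\qquad x\ge1.
$$
Expanding the kernel gives $\Ho(h)=[Q_h]$, and in particular $g=[D]$. We often use that convolution with a sequence decaying geometrically in both directions is bounded on $\ell^s$, $0<s\le\infty$.

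We first record some known facts. For (i) and (iv) see \cite[Section~2]{MPR}. Part (ii) consists of the Littlewood--Paley and Marcinkiewicz theorems \cite[Chapter~XV]{Zy}. Part (iii) comes from \cite[Theorem~1]{MP83} and \cite[Theorem~2.1]{MP84}. Our blocks are shifted by one from the usual ones, which only affects the constants.

\begin{letterlemma}\label{le:known}
\begin{itemize}
\item[(i)] $\|f\|_{H(\infty,p)}\lesssim\|f\|_{X_p}$ for $0<p<\infty$.
\item[(ii)] If $1<q<\infty$, then $\|F\|_{H^q}\asymp\|(\sum_j|\Delta_jF|^2)^{1/2}\|_{L^q(\partial\D)}$ and $\|[\mu b]\|_{H^q}\lesssim\sup_j|\mu|_{I(j)}\|[b]\|_{H^q}$.
\item[(iii)] $\|F\|^q_{H(\infty,q)}\asymp\sum_j2^{-j}(\Delta_jF(1))^q$ if $\widehat F\ge0$, and $\|F\|^q_{D^q_{q-1}}\asymp\sum_j\|\Delta_jF\|^q_{H^q}$ if $q>1$.
\item[(iv)] $\om\in\DD$ if and only if $D$ is bounded. In that case $w_j\asymp\omg(1-2^{-j})$.
\end{itemize}
\end{letterlemma}

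\begin{lemma}\label{le:smooth}
Let $d>1+1/q$ be an integer. Let $\varphi_j\in C^d(\R)$ be supported in $[\frac12,4]$, with $\|\varphi_j\|_{C^d}\le\beta_j$, and put $b(x)=\sum_{j\ge0}\varphi_j(2^{-j}x)$. Then $\|[b]\|^q_{Y_q}\lesssim\sum_j2^{-j}\beta_j^q$.
\end{lemma}

\begin{proof}
For $HL(q)$ this follows from the bounded overlap of the supports. Let $F=[b]$ and $F_j=[\varphi_j(2^{-j}\cdot)]$. The polynomials $F_j$ and $2^{-j}F_j'$ have $O(2^j)$ coefficients, each $O(2^{-j}\beta_j)$. Multiplication by $(1-z)^d$ replaces the coefficients by their $d$-th differences, which are $O(2^{-j(d+1)}\beta_j)$. Hence
$$
|F_j(z)|+2^{-j}|F_j'(z)|\lesssim\beta_j(1+2^j|1-z|)^{-d}.
$$
On $\Omega_k=\{z\in\D:2^{-k}<|1-z|\le2^{1-k}\}$, $k\ge0$, we get
$$
|F|+2^{-k}|F'|\lesssim s_k:=\sum_j\beta_j\min\{1,2^{(k-j)(d-1)}\}.
$$
Since $d-1>1/q$, the convolution estimate gives $\sum_k2^{-k}s_k^q\lesssim\sum_j2^{-j}\beta_j^q$. Each circle $|z|=t$ meets $\Omega_k$ in angular measure $O(2^{-k})$, and $\int_{\Omega_k}(1-|z|)^{q-1}dA\lesssim2^{-k(q+1)}$. This proves the claim for $H^q$ and $D^q_{q-1}$. Lemma~\ref{le:known}(i) gives it for $H(\infty,q)$.
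\end{proof}

Fix a smooth function $\vartheta\ge0$, supported in $[\frac12,4]$ and equal to $1$ on $[1,2]$.

\begin{lemma}\label{le:blocks}
\begin{itemize}
\item[(i)] Let $b\ge0$, $\beta_j\ge0$ and $0\le\theta_j\le1$. If $b\ge\beta_j$ at no fewer than $\theta_j2^j$ integers of $[2^{j-1},2^{j+1}]$, then $\|[b]\|^q_{Y_q}\gtrsim\sum_j2^{-j}\theta_j^{q+1}\beta_j^q$.
\item[(ii)] If $Y_q$ is admissible and $b\ge0$, then $\|[\mu b]\|_{Y_q}\lesssim\sup_j|\mu|_{I(j)}\|[b]\|_{Y_q}$.
\item[(iii)] If $Y_q$ is admissible, then $\|[\mu]\|^q_{Y_q}\lesssim\sum_j2^{-j}|\mu|^q_{I(j)}$.
\item[(iv)] Let $p<\infty$ and let $\gamma\ge0$ be finitely supported. There is a polynomial $f_\gamma$ with nonnegative coefficients such that $\|f_\gamma\|_{X_p}\lesssim\|\gamma\|_{\ell^p}$ and $f_\gamma(t)\ge\sum_{k\ge0}\gamma_k2^{k/p}t^{2^{k+1}-2}$ on $[0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) This is immediate for $HL(q)$. For the other spaces, note that $[b](t)\gtrsim\theta_j\beta_j$ on $[1-2^{-j-1},1-2^{-j-2})$ and use Lemma~\ref{le:known}(i).

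(ii) For $HL(q)$ and $H(\infty,q)$ it is enough that $\mu$ is bounded. For $H^q$ use Lemma~\ref{le:known}(ii), and for $D^q_{q-1}$ apply it to the dilations of $z[b]'(z)$.

(iii) We may assume that $\mu$ is supported on blocks $I(j)$ with $j$ in one residue class modulo $3$. On each such block, $b(x)=\sum_j|\mu|_{I(j)}\vartheta(2^{-j}x)$ equals $|\mu|_{I(j)}$. Now apply (ii) and Lemma~\ref{le:smooth}.

(iv) Use Lemma~\ref{le:smooth} with exponent $p$ and $\varphi_k=4\gamma_k2^{k/p}\vartheta$.
\end{proof}

The next lemma is our substitute for the doubling property.

\begin{lemma}\label{le:convex}
Let $\om$ be a radial weight and $\Lambda(x)=(1+\log D(x))/x$.
\begin{itemize}
\item[(i)] $\Lambda$ is decreasing and $\{\ka_j\}_{j\ge1}$ is increasing. On $[2^j,2^{j+1}]$ we have $\log D\ge(\la_{j+2}-1)/2$, and also $\log D\le4\la_j$ if $j\ge1$. For every interval $J\subset I(j)$, $|D|_J\le7\la_j\max_JD$.
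\item[(ii)] $E_xt^y=m(x+y)/m(x)\ge e^{-2y/\ka_j}$ for $j\ge1$, $x\ge2^j$ and $y\ge0$.
\item[(iii)] $E_xt^y\le e^{1-y\Lambda(x)/2}$ for $0\le y\le2x$.
\item[(iv)] Let $h,\Phi$ be Lipschitz on $[0,1]$, with $|h(0)|\le\Phi(0)$ and $|h'|\le\Phi'$ a.e. Then $|E_xh|\le E_x\Phi$ and $|E_yh-E_xh|\le E_y\Phi-E_x\Phi$ for $x\le y$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $-\log m$ is increasing, and it is concave by H\"older's inequality. The slope of its chord over $[x,2x]$ is $x^{-1}\log D(x)$, which is therefore nonincreasing. This gives (i); for the last assertion, note that the variation of $\log D$ on $I(j)$, $j\ge1$, is at most $\log D(2^j)+\log D(2^{j+1})\le6\la_j$. Comparing the chords over $[2^{j-1},2^j]$ and $[x,x+y]$ gives (ii). Concavity also yields $m(x+y)\le m(x+y/2)\le m(x)D(x)^{-y/(2x)}$, whence (iii).

If $u$ is nondecreasing, Chebyshev's integral inequality gives $E_yu=E_x(ut^{y-x})/E_xt^{y-x}\ge E_xu$. Apply this to $u=\Phi-\operatorname{Re}(\zeta h)$ with $|\zeta|=1$. Together with $|h|\le\Phi$, it proves (iv).
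\end{proof}

By Lemmas~\ref{le:blocks}(iii) and~\ref{le:convex}(i) and H\"older's inequality, for $q\le p$ and admissible $Y_q$,
\begin{equation}\label{eq:mild}
B_p(\om,Y_q)+\|g\|_{Y_q}\lesssim\big\|\{2^{-j/r}\la_j\max_{I(j)}D\}_j\big\|_{\ell^r}.
\end{equation}
The right-hand side is finite if $\om\in\DD$, or if $D(x)=O(x^s)$ for some $s<1/r$.

We also need a form of the discrete Hardy inequality. It is known, and we include a proof by the blocking technique of \cite{GE}. For $c\ge0$, put
$$S_j(c)=\frac1{w_j}\sum_{i\ge j}c_i2^{i/p}w_i.$$

\begin{letterlemma}\label{le:hardy}
If $0<q\le p<\infty$, then $\displaystyle\sup_{\|c\|_{\ell^p}\le1}\Big(\sum_j2^{-j}S_j(c)^q\Big)^{1/q}\asymp A_{p,q}(\om)$.
\end{letterlemma}

\begin{proof}
Let $k$ run over the integers for which $J_k=\{j:2^k\le V_j<2^{k+1}\}$ is nonempty, and let $j_k=\min J_k$. For $a\ge1$ and nonincreasing $s\ge0$,
$$\sum_jv_jV_j^{a-1}s_j\asymp\sum_k2^{ka}s_{j_k},$$
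because both sides are comparable to $V_N^a$ when $s=\chi_{[0,N]}$. Put $u_i=2^{i/p}w_i$. The case $a=1$ and the convolution estimate give
$$
\sum_j2^{-j}S_j(c)^q\asymp\sum_k2^k\Big(\sum_{i\ge j_k}c_iu_i\Big)^q\asymp\sum_k2^k\Big(\sum_{i\in J_k}c_iu_i\Big)^q.
$$
By the sharpness of H\"older's inequality, the supremum in the statement is comparable to $\|\{2^{k/q}\|u\|_{\ell^{p'}(J_k)}\}\|_{\ell^r}$. By the convolution estimate again, this is comparable to $\|\{2^{k/q}U_{j_k}\}\|_{\ell^r}$. If $p=q$ we are done. Otherwise, use the first display with $a=r/q=1+r/p$ and $s_j=U_j^r$.
\end{proof}

\section{Hilbert-type operators from $X_p$ to admissible $Y_q$}\label{sec:main}

In this section $Y_q$ is admissible, $q\le p$, $A=A_{p,q}(\om)$ and $B=B_p(\om,Y_q)$. Formula \eqref{eq:Bblocks} follows from Lemma~\ref{le:known}(iii), the definition of $HL(q)$ and the sharpness of H\"older's inequality. It remains to estimate $\|T\|=\|T\|_{X_p\to Y_q}$.

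\subsection{Necessity part of Theorem~\ref{th:main}}
Testing on $f=1$ gives $\|T\|\ge\|g\|_{Y_q}\gtrsim1$. Let $p<\infty$. By Fatou's lemma, in estimating $A$ and $B$ it suffices to consider finitely supported $c\ge0$ with $\|c\|_{\ell^p}=1$.

First take $\gamma_k=c_{k+2}$. For $x\in I(j)$ and $k\ge j$ we have $m(2x)\le w_{j+1}$ and $m(x+2^{k+1})\ge w_{k+2}$. Hence
$$
Q_{f_\gamma}(x)\ge\frac1{w_{j+1}}\sum_{k\ge j}c_{k+2}2^{k/p}w_{k+2}=2^{-2/p}\big(S_{j+1}(c)-c_{j+1}2^{(j+1)/p}\big).
$$
Also $S_0(c)\le c_0+S_1(c)$. Lemma~\ref{le:blocks}(i) now gives
$$\sum_j2^{-j}S_j(c)^q\lesssim\|T\|^q+\sum_j2^{-jq/r}c_j^q\lesssim\|T\|^q,$$
so $A\lesssim\|T\|$ by Lemma~\ref{le:hardy}.

Next, define the nondecreasing sequence
$$k(j)=\max\{0,\lfloor\log_2\ka_j\rfloor\},$$
and take $\gamma_k=\max\{c_j:k(j)=k\}$, with $\max\emptyset=0$. Then $\|\gamma\|_{\ell^p}\le1$. If $x\in I(j)$ and $k=k(j)$, then $E_xt^{2^{k+1}-2}\ge e^{-4}$. This is trivial for $k=0$ and follows from Lemma~\ref{le:convex}(ii) otherwise. Since $\ka_j<2^{k+1}$, we obtain $E_xf_\gamma\gtrsim c_j\ka_j^{1/p}$. Moreover $E_xf_\gamma$ is nondecreasing in $x$. Thus $\mu(x)=c_j\ka_j^{1/p}/E_xf_\gamma$, $x\in I(j)$, satisfies $|\mu|_{I(j)}\lesssim1$. By Lemma~\ref{le:blocks}(ii),
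$$
\Big\|\sum_jc_j\ka_j^{1/p}\Delta_jg\Big\|_{Y_q}=\|[\mu Q_{f_\gamma}]\|_{Y_q}\lesssim\|T(f_\gamma)\|_{Y_q}\lesssim\|T\|.
$$
Therefore $B\lesssim\|T\|$. \qed

\subsection{Sufficiency part of Theorem~\ref{th:main}}
The error terms will be absorbed by the following quantity.

\begin{lemma}\label{le:K}
For $q\le p\le\infty$, we have $K:=\|\{2^{-j/r}e^{\la_j/4}\}_j\|_{\ell^r}\lesssim B$.
\end{lemma}

\begin{proof}
Let $y_j=2^{-j/r}e^{\la_j/4}$ and $b_j=2^{-j/r}\la_j^{-1/p}e^{\la_{j+2}/2}$. Lemmas~\ref{le:blocks}(i) and~\ref{le:convex}(i) give $\sum_jc_j^qb_j^q\lesssim B^q$ whenever $\|c\|_{\ell^p}\le1$. Hence $\|b\|_{\ell^r}\lesssim B$.

If $\la_j\le\la_{j+2}+4$, then $y_{j+2}\lesssim b_j$. Otherwise $y_{j+2}\le y_j/e$. So $y_{j+2}\le Cb_j+y_j/e$ for all $j$, and iteration gives $K\lesssim\|b\|_{\ell^r}+y_0+y_1$. Finally $y_0+y_1\lesssim D(1)\lesssim B$, as the choice $c=(1,0,0,\dots)$ shows.
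\end{proof}

Assume that the right-hand side in Theorem~\ref{th:main} is finite, and let $\|f\|_{X_p}\le1$. Let $h$ be the restriction to $[0,1)$ of $f$ or of $|f|$, according to the choice of $T$. Put
$$t_i=1-2^{-i},\qquad a_i=4eM_\infty(t_{i+2},f),\qquad c_i=2^{-i/p}a_i.$$
Then $\|c\|_{\ell^p}\lesssim1$ by Lemma~\ref{le:known}(i). Cauchy's estimate and the inequality $t^{2^i-1}\ge1/e$ for $t\ge t_i$ give
\begin{equation}\label{eq:cauchy}
|h'(t)|\le a_i\,(t^{2^i})'\quad\text{for a.e. }t\in[t_i,t_{i+1}].
\end{equation}
In particular,
\begin{equation}\label{eq:majorant}
|h(t)|\le\Phi_f(t):=a_0+\sum_{i\ge0}a_it^{2^i}.
\end{equation}
If $p<\infty$, then $\int_0^1\Phi_f\om\le2w_0S_0(c)<\infty$. So $T(f)$ is defined in all cases.

Let $h_j(t)=h(\min\{t,t_{j+2}\})$, and split
$$
Q_h=DR+W,\qquad R(x)=E_xh_j,\quad W(x)=Q_{h-h_j}(x),\qquad x\in I(j).
$$

\textbf{First step: the term $W$.} Both $t^{x-1}$ and $1/m(2x)$ are monotone in $x$, so
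$$|W|_{I(j)}\le\frac4{w_{j+2}}\int_0^1|h-h_j|\,\om .$$
By \eqref{eq:cauchy}, $|h-h_j|\le\sum_{i\ge j+2}a_it^{2^i}$. For $p<\infty$ this gives $|W|_{I(j)}\le4S_{j+2}(c)$, and Lemmas~\ref{le:blocks}(iii) and~\ref{le:hardy} yield $\|[W]\|_{Y_q}\lesssim A$. For $p=\infty$ we have $|W|_{I(j)}\le8\omg(t_{j+2})/w_{j+2}\le8e$, so $\|[W]\|_{Y_q}\lesssim1\lesssim\|g\|_{Y_q}$.

\textbf{Second step: splitting the blocks.} By \eqref{eq:cauchy}, Lemma~\ref{le:convex}(iv) applies to $h_j$ and $\Phi_j=a_0+\sum_{i\le j+1}a_it^{2^i}$. The set
$$G_j=\{x\in I(j):\Lambda(x)\ge1/(16\ka_j)\}$$
is an initial segment of $I(j)$, possibly empty. By Lemma~\ref{le:convex}(iii),
\begin{equation}\label{eq:good}
E_xt^{2^i}\le e\exp\big(-2^i/(32\ka_j)\big),\qquad x\in G_j,\quad i\le j+1.
\end{equation}
On $I(j)\setminus G_j$ we have $\log D\le\la_j/8$, so by Lemma~\ref{le:convex}(i),
\begin{equation}\label{eq:bad}
|D|_{I(j)\setminus G_j}\le7\la_je^{\la_j/8}.
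\end{equation}

\textbf{Third step: the term $DR$ for $p<\infty$.} Put
$$\gamma_k=2^{-k/p}\sum_{i\ge0}a_i\exp(-2^{i-k-6}).$$
The convolution estimate gives $\|\gamma\|_{\ell^p}\lesssim1$. For every interval $J\subset I(j)$ we have $|R|_J\le2\max_{x\in J}E_x\Phi_j$. Using \eqref{eq:good} and $\ka_j<2^{k(j)+1}$, we get
\begin{equation}\label{eq:R}
|R|_{G_j}\lesssim2^{k(j)/p}\gamma_{k(j)},\qquad|R|_{I(j)}\lesssim\sum_{i\le j+1}a_i\lesssim2^{j/p}\gamma_j.
\end{equation}
We partition $\N$ into three sets.

Let $Z_1$ be the union of the $G_j$ with $k(j)=0$. By \eqref{eq:R} and Lemma~\ref{le:blocks}(ii), $\|[DR\chi_{Z_1}]\|_{Y_q}\lesssim\|g\|_{Y_q}$.

Let $Z_2$ be the union of the $G_j$ with $1\le k(j)<k(j+6)$. Put $\tilde c_j=\gamma_{k(j)}$ for these $j$, and $\tilde c_j=0$ otherwise. At most six of these $j$ share a value of $k(j)$, so $\|\tilde c\|_{\ell^p}\lesssim1$. For such $j$ we have $2^{k(j)}\le\ka_j$, and thus $|R|_{G_j}\lesssim\tilde c_j\ka_j^{1/p}$. Lemma~\ref{le:blocks}(ii) gives $\|[DR\chi_{Z_2}]\|_{Y_q}\lesssim B$.

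The remaining set $Z_3$ meets $I(j)$ in $I(j)\setminus G_j$, unless $k(j+6)=k(j)\ge1$, in which case it contains $I(j)$. In that case $\ka_{j+6}<2\ka_j$, that is, $\la_{j+6}>32\la_j$. Then $\log D\le4\la_j\le\la_{j+6}/8$ on $I(j)$. Combining this with Lemma~\ref{le:convex}(i), \eqref{eq:bad} and \eqref{eq:R}, we find for all $j$ that
$$
|DR\chi_{Z_3}|_{I(j)}\lesssim2^{j/p}\gamma_j\big(e^{\la_j/4}+e^{\la_{j+6}/4}\big).
$$
Lemma~\ref{le:blocks}(iii), H\"older's inequality and Lemma~\ref{le:K} give $\|[DR\chi_{Z_3}]\|_{Y_q}\lesssim K\lesssim B$. Altogether, $\|T(f)\|_{Y_q}\lesssim A+B+\|g\|_{Y_q}$.

\textbf{Fourth step: the term $DR$ for $p=\infty$.} Now $|R|\le1$ and $a_i\le4e$. For $j\ge1$ and $x\in I(j)$, Lemma~\ref{le:convex}(ii) and (iv) bound the variation of $R$ on $[2^j,x]$ by a constant times
$$
\sum_{i\le j+1}\big(E_xt^{2^i}-E_{2^j}t^{2^i}\big)\le\sum_{i\le j+1}\min\big\{2^{i+1}/\ka_j,\ E_xt^{2^i}\big\}.
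$$
Hence $|R|_{I(j)}\lesssim\la_j$, and $|R|_{G_j}\lesssim1$ by \eqref{eq:good}. Both bounds are trivial for $j=0$. Apply Lemma~\ref{le:blocks}(ii) on $\bigcup_jG_j$, and Lemma~\ref{le:blocks}(iii) with \eqref{eq:bad} on the complement. Since $r=q$, this gives $\|[DR]\|_{Y_q}\lesssim\|g\|_{Y_q}+K$. Finally, $K\lesssim B_\infty(\om,Y_q)\lesssim\|g\|_{Y_q}$ by Lemmas~\ref{le:K} and~\ref{le:blocks}(ii). Theorem~\ref{th:main} is proved. \qed

\section{Hilbert-type operators from $X_p$ to $Y_q$, $0<q<\infty$}\label{sec:all}

For $q\le1$, bounded variation must be replaced by smoothness. This costs a power of $\la_j^*=\max_{i\le j}\la_i$.

\begin{proposition}\label{pr:smooth}
Assume that $\la_j=O(j)$, and let $d>1+1/q$ be an integer. Let $\Phi\not\equiv0$ be analytic in $\D$, with nonnegative coefficients and $\int_0^1\Phi\om<\infty$. Let $Q_j^*$ be the maximum of $Q_\Phi$ over $\N\cap[2^{j-1},2^{j+1}]$. Then, for every $Y_q$ and every measurable $h$ with $|h|\le\Phi$ on $[0,1)$,
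$$
\|\Ho(h)\|^q_{Y_q}\lesssim\sum_j2^{-j}(\la_j^*)^{dq}(Q_j^*)^q,\qquad
\sum_j2^{-j}(\la_j^*)^{-q-1}(Q_j^*)^q\lesssim\|\Ho(\Phi)\|^q_{Y_q},
$$
with constants independent of $h$ and $\Phi$.
\end{proposition}

\begin{proof}
Choose $j_0\ge3$ such that $\delta=\ka_{j-2}\ge1$ for all $j\ge j_0$, and fix such a $j$. Since $\delta\le2^{j-2}$, Lemma~\ref{le:convex}(ii) gives $m(y-\delta)\le e^2m(y)$ for $y\ge2^{j-1}$. Also $|\log t|^k\le k!\,\delta^{-k}t^{-\delta}$. Expanding $\Phi$ in its power series, we obtain for $x\ge2^{j-1}$
$$
\Big|\frac{d^k}{dx^k}\int_0^1h(t)t^{x-1}\om(t)\,dt\Big|\le e^2k!\,\delta^{-k}\int_0^1\Phi(t)t^{x-1}\om(t)\,dt,
$$
and in the same way $|m^{(k)}(x)|\le e^2k!\,\delta^{-k}m(x)$. The quotient rule then gives
\begin{equation}\label{eq:der}
|Q_h^{(k)}(x)|\lesssim\delta^{-k}Q_\Phi(x),\qquad x\ge2^{j-1},\quad 0\le k\le d.
\end{equation}
Taking $h=\Phi$ and $k=1$, we see that $Q_\Phi$ changes by a bounded factor on intervals of length $\delta$. So $Q_\Phi\lesssim Q_j^*$ on $[2^{j-1},2^{j+1}]$, and $Q_\Phi\gtrsim Q_j^*$ at no fewer than $\delta=2^{j-2}/\la_{j-2}$ integers of this interval. The second inequality now follows from Lemma~\ref{le:blocks}(i), where we take $\theta_j=2^{-j}$ for $j<j_0$.

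For the first one, take a smooth $\psi$ supported in $[\frac12,2]$ with $\sum_{j\ge0}\psi(2^{-j}x)=1$ for $x\ge1$. For $j\ge j_0$ put $\varphi_j(u)=\psi(u)Q_h(2^ju)$. By \eqref{eq:der}, $\|\varphi_j\|_{C^d}\lesssim\la_{j-2}^dQ_j^*$, so Lemma~\ref{le:smooth} applies. The terms with $j<j_0$ form a polynomial of fixed degree whose coefficients are $O(\max_{j<j_0}Q_j^*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:doubling}]
(i) Let $\gamma$ be the $k$-th unit vector. On $I(k+1)$ we have $Q_{f_\gamma}(x)\ge2^{k/p}m(x+2^{k+1})/m(2x)\ge2^{k/p}$. By Lemma~\ref{le:blocks}(i), $\|T\|\gtrsim2^{k/p-k/q}$ for all $k$. Similarly, $f=z^{2^k}$ has $Q_f\ge1$ on $I(k)$, so $\|T(f)\|_{Y_p}/\|f\|_{HL(p)}\gtrsim2^{k(1/p-1)}$.

(ii) and (iii). Let $q\le p$ and suppose that $T:X_p\to Y_q$ is bounded. By Lemma~\ref{le:known}(i), $T$ is bounded into $HL(q)$ or into $H(\infty,q)$. So $A_{p,q}(\om)$ and $K$ are finite, by Theorem~\ref{th:main} and Lemma~\ref{le:K}. If $p=q$, the finiteness of $K$ says that $\{\la_j\}$ is bounded. Then $\om\in\DD$, by Lemmas~\ref{le:convex}(i) and~\ref{le:known}(iv).

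Conversely, let $\om\in\DD$ and $A_{p,q}(\om)<\infty$. By \eqref{eq:mild} and Theorem~\ref{th:main}, $\Ho:H(\infty,p)\to HL(q)$ is bounded. If $\|f\|_{X_p}=1$, the majorant in \eqref{eq:majorant} satisfies $\|\Phi_f\|_{H(\infty,p)}\lesssim1$ by Lemma~\ref{le:known}(iii). Since $\{\la_j^*\}$ is bounded, Proposition~\ref{pr:smooth} gives $\|T(f)\|_{Y_q}\lesssim\|\Ho(\Phi_f)\|_{HL(q)}\lesssim1$.

This proves (iii). For $p\le1$ we have $A_{p,p}(\om)^p=\sup_j2^jw_j^pV_j$. For doubling weights its finiteness is equivalent to \eqref{eq:diag}, by Lemma~\ref{le:known}(iv), and (ii) follows. For $p>1$, (ii) is the result of \cite{MPR} quoted in the introduction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:critical}]
Suppose that $\sigma_p(\om)<s<1/q$. Then $\Gamma_p(x)\le x^s$ for large integers $x$. Also $\Gamma_p$ is finite everywhere, since $m(x+2^{i+1}-1)\le m(x_0+2^i-1)$ when $2^i\ge x_0$. As $D\le\Gamma_p$, we have $\la_j=O(j)$. Given $\|f\|_{X_p}=1$, take $\Phi=\Phi_f$ if $p<\infty$ and $\Phi=1$ if $p=\infty$. By H\"older's inequality, $Q_\Phi(x)\lesssim\Gamma_p(x)\lesssim x^s$ on $\N$. Proposition~\ref{pr:smooth} then gives $\|T(f)\|_{Y_q}\lesssim1$.

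Conversely, let $T$ be bounded. Then $g\in Y_q$, so $D$ grows at most polynomially and $\la_j=O(j)$. If $p<\infty$, Proposition~\ref{pr:smooth} with $\Phi=f_\gamma$ gives, for $x\in\N$,
$$
\frac1{m(2x)}\sum_k\gamma_k2^{k/p}m(x+2^{k+1}-2)\le Q_{f_\gamma}(x)\lesssim x^{1/q}(\log ex)^{1+1/q}\|\gamma\|_{\ell^p}.
$$
Taking the supremum over $\gamma$, we get $\Gamma_p(x)\lesssim x^{1/q}(\log ex)^{1+1/q}$. For $p=\infty$ the same bound follows with $\Phi=1$. Hence $\sigma_p(\om)\le1/q$.
\end{proof}

\section{Comparison of the target spaces}\label{sec:ex}

Since $m(x)=\int_0^\infty e^{-xs}\om(e^{-s})\,ds$, a weight can be specified by giving $m$ as a Laplace transform.

\subsection{The case $q>1$}
We first show that a rapidly growing doubling ratio can be given any sequence of local shapes.

\begin{lemma}\label{le:prescribe}
Let $\tau>0$ and let $h_k\in C_c^\infty(\R)$, $k\ge1$, be real. There are numbers $J_k$ with the following property. If $j_k\ge J_k$, and $\theta_j>0$ satisfy $\tau\le\log(\theta_{j+1}/\theta_j)\le C$ for $j\ge0$, then some radial weight satisfies
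$$
D(x)=\mu(x)\,\theta_j\exp\Big(\sum_kh_k(\log_2x-j_k)\Big),\quad x\in I(j),\qquad\text{where }\sup_j|\log\mu|_{I(j)}<\infty.
$$
\end{lemma}

\begin{proof}
Let $\Xi(y)=2^y/(1+2^y)$. Its derivative is a multiple of $\cosh^{-2}(\frac{\log2}2y)$, whose Fourier transform has no zeros. By Wiener's theorem \cite[Chapter~9]{Ru}, there are real $\eta_k\in C_c(\R)$ with $\|\Xi'*\eta_k-h_k'\|_{L^1}\le2^{-k}$. Thus $\Xi*\eta_k-h_k$ vanishes at $-\infty$ and has total variation at most $2^{-k}$.

Let $\eta_0=\log(\theta_{j+1}/\theta_j)$ on $[j,j+1)$, and $\eta_0=0$ on $(-\infty,0)$. For $k\ge0$ put $\rho_k(v)=\sum_{i\ge1}\eta_k(v-i)$, so that $\rho_k(v+1)-\rho_k(v)=\eta_k(v)$. We have $\rho_0(v)\ge\tau\max\{0,\lfloor v\rfloor\}$. For $k\ge1$, $\rho_k$ is bounded and vanishes near $-\infty$. So we can choose $J_k$, depending only on $\tau$ and $\eta_k$, such that $|\rho_k(\cdot-j_k)|\le2^{-k}\rho_0$ whenever $j_k\ge J_k$. Then $\rho=\rho_0+\sum_{k\ge1}\rho_k(\cdot-j_k)$ satisfies $0\le\rho(v)\lesssim\max\{0,v\}$.

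The function
$$\phi(x)=\int_\R\frac{x}{x+2^v}\rho(v)\,dv=(\Xi*\rho)(\log_2x)$$
has a completely monotone derivative, $\phi(0^+)=0$, and $\phi(x)=o(x)$ at infinity. By Bernstein's theorem \cite[Chapters~1 and~3]{SSV}, $e^{-\phi}$ is the Laplace transform of a probability measure $\nu$ on $[0,\infty)$. Its support contains $0$, because $\phi(x)=o(x)$. Hence $\om(t)=\nu([0,\log\frac1t])$ is a radial weight with $m(x)=e^{-\phi(x)}/x$, and
$$
\log D(2^y)=\log2+(\Xi*\eta_0)(y)+\sum_{k\ge1}(\Xi*\eta_k)(y-j_k).
$$
Finally, $\Xi*\eta_0$ is Lipschitz, and it equals $\log\theta_j+O(1)$ on $[j,j+1)$ since $\Xi-\chi_{(0,\infty)}\in L^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:examples}(i)]
Define
\begin{gather*}
\nu_k(H^q)=k^{\max\{0,1/2-1/p\}},\qquad\nu_k(D^q_{q-1})=k^{1/r},\qquad\nu_k(H(\infty,q))=2^{-k/q},\\
\nu_k(HL(q))=\max\{2^{k(1-2/q)},4^{k(1-2/q)}\}.
\end{gather*}
Since $q\ne1,2$, the ratio of any two of these sequences tends to $0$ or to $\infty$. Given two of the spaces, we may therefore label them $Y,Y'$ and choose $\alpha_k\ge0$ with
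\begin{equation}\label{eq:alpha}
\sum_k\alpha_k\nu_k(Y)<\infty,\qquad\sup_k\alpha_k\nu_k(Y')=\infty.
\end{equation}
Fix a nonzero $\psi\ge0$ in $C_c^\infty(0,1)$, and put $h_k(y)=\log(1+P_k(2^y))$, where
$$
P_k(u)=\alpha_k\sum_{i=0}^{k-1}2^{k+\frac i{2r}+(k+i)(1-\frac1q)}\,\psi\big(2^k(u-2^i)\big).
$$
Let $\tau=(\log2)/(2r)$. Choose integers $j_k\ge J_k$ increasing so fast that $N_k=2^{j_k-k}$ is large, the intervals $[j_k,j_k+k)$ are disjoint, and the supremum
$$b_j=\sup_l2^{-l-|j-j_l|/(2r)}$$
is attained at $l=k$ for $j\in[j_k,j_k+k)$. Note that $b\in\ell^r$. Apply Lemma~\ref{le:prescribe} with $\theta_j=2^{j/r}(j+1)^{1/p}b_j$.

Each $h_k$ vanishes at the integers, so $w_j/w_{j+1}=D(2^j)\asymp\theta_j\to\infty$ and $\la_j\asymp j+1$. It follows that $V_j\asymp v_j$ and $U_j\asymp2^{j/p}w_j$. Thus $A_{p,q}(\om)^r\asymp\sum_j2^{-j}<\infty$. Moreover $\{\ka_j^{-1/p}\}\in\ell^p$, so $\|g\|_{Y_q}\lesssim B_p(\om,Y_q)$. Hence boundedness into $Y_q$ is decided by $B_p(\om,Y_q)$.

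For $x\in I(j)$, the coefficient of $z^{x-1}$ in $\ka_j^{1/p}\Delta_jg$ is
$$\tilde\mu(x)\,2^{j(1/q-1)}b_j\Big(1+\sum_kP_k(2^{-j_k}x)\Big),\qquad\sup_j|\log\tilde\mu|_{I(j)}<\infty.$$
By Lemma~\ref{le:blocks}(ii) we may discard $\tilde\mu$. By Lemma~\ref{le:blocks}(iii), the term $1$ contributes at most $C\|b\|_{\ell^r}$. So $B_p(\om,Y_q)$ is finite if and only if $\sum_k\alpha_kF_{k,c}$ stays bounded in $Y_q$ for $\|c\|_{\ell^p}\le1$, where
$$
F_{k,c}(z)=\Psi_k(z)\sum_{i=0}^{k-1}c_{j_k+i}z^{2^{j_k+i}-1},\qquad\Psi_k(z)=N_k^{1/q-1}\sum_n\psi(n/N_k)z^n.
$$
Summation by parts gives $|\Psi_k(z)|\lesssim N_k^{1/q}(1+N_k|1-z|)^{-1}$. Also $|\Psi_k(e^{i\theta})|\gtrsim N_k^{1/q}$ for $|\theta|\le1/N_k$. Hence $\|\Psi_k\|_{H^q}\asymp1$.

The $i$-th summand of $F_{k,c}$ lies in the block $j_k+i$. Write $c'_i=c_{j_k+i}$ for $0\le i<k$. Lemma~\ref{le:known} and a direct computation give
\begin{align*}
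\|F_{k,c}\|_{H^q}&\asymp\|c'\|_{\ell^2},&\|F_{k,c}\|_{HL(q)}&\asymp\|\{2^{(k+i)(1-2/q)}c'_i\}\|_{\ell^q},\\
\|F_{k,c}\|_{D^q_{q-1}}&\asymp\|c'\|_{\ell^q},&\|F_{k,c}\|_{H(\infty,q)}&\asymp\|\{2^{-(k+i)/q}c'_i\}\|_{\ell^q}.
\end{align*}
Thus $\sup_c\|F_{k,c}\|_{Y_q}\asymp\nu_k(Y_q)$. By \eqref{eq:alpha} and Theorem~\ref{th:main}, $\Ho$ is bounded from $H^p$ into $Y$ but not into $Y'$.
\end{proof}

\subsection{The case $q\le1$}
Here we make $m$ fall steeply and then stay almost constant. This produces nearly a jump in the Taylor coefficients, which has a large $H^q$ quasi-norm.

\begin{proof}[Proof of Theorem~\ref{th:examples}(ii)]
Let $a=2/q$, $L_k=\exp(4^k)$ and $\e_1=M_1=N_0=1$. Given $\e_k$ and $M_k$, choose a large $N_k$ and put
$$
m_k(x)=\e_ke^{-L_kx/N_k}(1+x/M_k)^{-a},\qquad\e_{k+1}=m_k(N_k),\qquad M_{k+1}^{1/p}=2^{-k}N_k^{1/q}.
$$
Since $p>q$ and $a>1/q$, we can take $N_k$ so large that
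\begin{gather*}
N_k\ge L_kM_k\log N_k,\qquad N_k\ge L_k\exp(e^{L_k}),\qquad M_{k+1}\ge(a+1)L_kN_k,\\
M_{k+1}^{1/p}(M_k/N_k)^a\le\tfrac12M_k^{1/p},\qquad\sum_{l\le k}m_l(M_{k+1})\le\e_{k+1}/L_k.
\end{gather*}
For the last condition, note that the left side decays faster than any power of $N_k$, while the right side decays like $N_k^{-a}$. Each $m_k/\e_k$ is the Laplace transform of a gamma density shifted by $L_k/N_k$. These shifts tend to $0$, and $\e_{k+1}\le e^{-L_k}\e_k$. So $m=\sum_km_k$ defines a radial weight.

We have
\begin{equation}\label{eq:flat}
|(\log m_{k+1})'|\le\frac{a+1}{M_{k+1}}\le\frac1{L_kN_k},\qquad m_k(x)\le\e_{k+1}e^{-L_k(x/N_k-1)}\quad(x\ge N_k).
\end{equation}
Hence $m_k/m_{k+1}$ is at most $2$ on $[N_k,\infty)$ and at most $\frac12$ on $[2N_k,\infty)$. It follows that $\sum_{l\le k}m_l\asymp m_k$ on $[N_{k-1},\infty)$, and that $m\asymp m_k$ on $[N_{k-1},N_k]$. On the latter interval, $D(x)\lesssim e^{L_kx/N_k}\lesssim\log(ex)$.

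Next, $\sum_i2^{i/p}m_l(2^i)\lesssim\e_lM_l^{1/p}$, and these bounds decrease geometrically in $l$. So, for $N_{k-1}\le2^j\le N_k$ and $0\le c_i\le1$,
$$
S_j(c)\lesssim(M_k+2^j)^{1/p}+\frac{\e_{k+1}M_{k+1}^{1/p}}{m_k(2^j)}\lesssim2^{j/p}+M_k^{1/p}+M_{k+1}^{1/p}(2^j/N_k)^a.
$$
Therefore $\sum_j2^{-j}S_j(c)^q\lesssim1+\sum_kM_{k+1}^{q/p}/N_k\lesssim1$, and $A_{p,q}(\om)<\infty$ by Lemma~\ref{le:hardy}.

Fix a large $k$ and write $L=L_k$, $N=N_k$ and $y=x/N$. Let $f=[\vartheta(2^{-j}\cdot)]$, where $4M_{k+1}\le2^j<8M_{k+1}$. Its coefficients are nonnegative and supported in $[M_{k+1},32M_{k+1}]$, and $f(1)\asymp1$. By Lemma~\ref{le:smooth}, $\|f\|^q_{H^p}\lesssim M_{k+1}^{-q/p}=2^{kq}/N$. By \eqref{eq:flat} and the choice of $N_k$,
$$
\sum_n\widehat f(n)m(x+n)=\e_{k+1}\Big(\rho+O\Big(\frac{1+y}L\Big)\Big),\qquad\rho=\sum_n\widehat f(n)\frac{m_{k+1}(n)}{\e_{k+1}}\asymp1.
$$
We divide by $m(2x)$. For $y\le\frac12$ we use $m\ge m_k$, and for $y>\frac12$ we use \eqref{eq:flat}. This gives
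\begin{align*}
Q_f(x)&\lesssim e^{-L(1-2y)}(M_k+2x)/N,&&y\le\tfrac12,\\
|Q_f(x)-\rho|&\lesssim e^{2y/L}\big(e^{-L(2y-1)}+y/L\big),&&y>\tfrac12.
\end{align*}
Multiply these bounds by $e^{-y}/x$ and sum over $x\in\N$. For $z=e^{-(1+is)/N}$, $s\in\R$, we obtain
$$
2z\Ho(f)(z)=\rho\sum_{x\ge x_0}\frac{z^x}x+O(1/L),\qquad x_0=\lfloor N/2\rfloor+1.
$$
Two summations by parts show that the last sum equals $\frac{z^{x_0}}{x_0(1-z)}+O(N^{-2}|1-z|^{-2})$. Thus $|\Ho(f)(z)|\gtrsim1/s$ for $s_0\le s\le\sqrt L$, where $s_0\ge1$ is a constant. Since $q\le1$, integration over $|z|=e^{-1/N}$ gives
$$
\|\Ho(f)\|^q_{H^q}\gtrsim\frac1N\int_{s_0}^{\sqrt L}\frac{ds}{s^q}\gtrsim\frac{4^k}N\gtrsim2^{k(2-q)}\|f\|^q_{H^p}.
$$
Letting $k\to\infty$ shows that $\Ho:H^p\to H^q$ is unbounded.
\end{proof}

\end{document}
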